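\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2).\ }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Expansions for Kimura diffusions]{Complete asymptotic expansions of the transition probabilities of Kimura diffusions}
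\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities, in the incoming variable, of the transition probabilities of an arbitrary generalized Kimura diffusion on a compact manifold with corners. The weights of the operator may vary, and may vanish on any part of the boundary. On each face the transition probability is an explicit measure times a continuous function, and this function has a complete asymptotic expansion in integer powers and logarithms once the corners are blown up. The same holds for stationary measures and for the hitting distributions of tangent hypersurfaces. The blow-up cannot be avoided, even for the Wright--Fisher model with four alleles. The proofs combine conormal regularity for the forward Kolmogorov equation with a Laplace transform in the normal variables, which reduces the problem at a corner to a transport equation.
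\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized Kimura operators, due to Epstein and Mazzeo \cite{EM13}, form a coordinate-invariant class that contains the generators of the Wright--Fisher diffusions with mutation, selection, migration and recombination. Such an operator $L$ acts on a compact connected manifold with corners $P$. It is elliptic in the interior, and every point of $P$ is the origin of a system of \emph{adapted coordinates} $(x,y)\in[0,R)^n\times(-R,R)^m$ in which
\begin{equation}\label{eq:L}
L=\sum_{i}\big(x_i\pa_{x_i}^2+b_i\pa_{x_i}\big)+\sum_{i,j}x_ix_ja_{ij}\pa_{x_i}\pa_{x_j}+\sum_{i,l}x_ic_{il}\pa_{x_i}\pa_{y_l}+\sum_{l,k}d_{lk}\pa_{y_l}\pa_{y_k}+\sum_le_l\pa_{y_l}.
\end{equation}
The coefficients are smooth, the symmetric matrix $(d_{lk})$ is positive definite, and $b_i\geq0$ on $\{x_i=0\}$. We write $\QQ^p$ for the law of the diffusion $\omega(t)$ generated by $L$ and started at $p$, see \cite{EM13, EP}, and $\Pi_t(p,dq):=\QQ^p(\omega(t)\in dq)$ for its transition probabilities.

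For $t>0$, the measure $\Pi_t(p,dq)$ is smooth in $p$ up to the boundary. In the incoming variable $q$ it is singular, and its singularities govern the probability that some types are rare or absent. Epstein and Pop \cite{EP} decomposed it into absolutely continuous pieces on the faces of $P$ under the \emph{cleanness condition}, which asks that each $b_i$ be either identically zero or strictly positive on its hypersurface. This condition fails, for instance, when a Wright--Fisher allele arises by mutation from one allele but not from another. They leave open the nature of the singularities in the absence of cleanness. Even for clean operators, higher regularity at the boundary was known only where the weights $b_i$ are constant. In this article we find the singularities to all orders, at all corners, and for every generalized Kimura operator.

We need some notation. Let $H_1,\dots,H_\eta$ be the boundary hypersurfaces of $P$. They are connected and embedded, and we fix smooth defining functions $\rho_1,\dots,\rho_\eta$. The \emph{weight} $B_i$ is the restriction to $H_i$ of the corresponding coefficient $b$ in \eqref{eq:L}. It does not depend on the adapted coordinates, and we extend it smoothly to $P$. A \emph{face} is a connected component $\Sigma$ of an intersection $\bigcap_{i\in I}H_i$, and we write $I=I(\Sigma)$. We include $\Sigma=P$, with $I=\emptyset$, so that the interiors of the faces partition $P$. Fix a smooth positive density $dV_P$, and define $dV_\Sigma$ by requiring $dV_P=dV_\Sigma\prod_{i\in I(\Sigma)}|d\rho_i|$ along $\Sigma$. We set
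\[
d\mu_\Sigma:=\prod_{j\notin I(\Sigma)}\rho_j^{B_j-1}\,dV_\Sigma,\qquad
Z_\Sigma:=\{q\in\Int\Sigma:\ B_i(q)=0\text{ for all }i\in I(\Sigma)\}.
\]
On $[0,\infty)$ we use the measures $\gamma_b:=x^{b-1}dx/\Gamma(b)$ for $b>0$, and $\gamma_0:=\delta_0$. For a vector $b$, we let $\gamma_b$ be the product measure. As usual, $1/\Gamma(0)=0$.

\begin{defn}[Log-smooth functions]
A function of $r\in\prod_{l=1}^d(0,c_l]$ and of some parameters is \emph{log-smooth} if, for every $M$, it is a polynomial in $\log r_1,\dots,\log r_d$ whose coefficients are $C^M$ functions of all the variables, up to the boundary.
\end{defn}

By Taylor's theorem, a log-smooth function has a complete asymptotic expansion in the monomials $\prod_l r_l^{j_l}(\log r_l)^{e_l}$, where $j_l,e_l\in\mathbb N_0$. Only finitely many logarithms occur at each order, and the expansion can be differentiated term by term. In other words, the function is polyhomogeneous with non-negative integer exponents.

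\begin{defn}[Blow-up of the corners]
Take adapted coordinates centered at a point of a face $\Sigma$. Let $z_1,\dots,z_d$ be those coordinates $x_j$ that do not vanish identically on $\Sigma$, in any order, and put
\[
r_l:=z_l/z_{l+1}\quad(l<d),\qquad r_d:=z_d.
\]
A function on $\Int\Sigma$ is \emph{log-smooth on $\Sigma$} if, for all such choices, it is log-smooth in $z$ near the origin. It is \emph{log-smooth on $\widetilde\Sigma$} if, for all such choices, it is log-smooth in $r$ on the sector where $r_1,\dots,r_{d-1}\leq2$ and $(r_d,y)$ is small. In both cases $y$ is a parameter.
\end{defn}

The sectors are the standard charts of the manifold $\widetilde\Sigma$ obtained by blowing up all the corners of $\Sigma$. Our main result is the following.

\begin{thm}[Transition probabilities]\label{thm:main}
Let $L$ be any generalized Kimura operator on $P$. For every face $\Sigma$ there is a continuous function $k_\Sigma:(0,\infty)\times P\times\Sigma\to[0,\infty)$ such that the following hold.
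\begin{enumerate}
\item[(i)] For all $t>0$ and $p\in P$,
\[
\Pi_t(p,dq)=\sum_\Sigma\one_{Z_\Sigma}(q)\,k_\Sigma(t,p,q)\,d\mu_\Sigma(q).
\]
\item[(ii)] The function $k_\Sigma$ is log-smooth on $\widetilde\Sigma$, with $(t,p)\in(0,\infty)\times P$ as parameters.
\item[(iii)] If $\Sigma'\subset\Sigma$, then for $q\in\Sigma'$,
\[
k_\Sigma(t,p,q)=k_{\Sigma'}(t,p,q)\prod_{i\in I(\Sigma')\setminus I(\Sigma)}\frac1{\Gamma(B_i(q))}.
\]
\item[(iv)] Let $I=I(\Sigma)$ and $\psi\in C_c([0,\infty)^I)$, and suppose that the support of $f\in C(P)$ meets $\bigcap_{i\in I}H_i$ only in $\Int\Sigma$. With $\rho_I=(\rho_i)_{i\in I}$ and $B_I=(B_i)_{i\in I}$,
\[
\lim_{s\downarrow0}\int_Pf\,s^{-\sum_{i\in I}B_i}\,\psi(\rho_I/s)\,d\Pi_t(p,\cdot)=\int_\Sigma f\,\gamma_{B_I}(\psi)\,k_\Sigma(t,p,\cdot)\,d\mu_\Sigma.
\]
\end{enumerate}
\end{thm}

\begin{cor}[Stationary measures]\label{cor:stat}
Every stationary probability measure has properties \emph{(i)--(iv)}, with functions $k_\Sigma$ that do not depend on $(t,p)$.
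\end{cor}

\begin{rmk}[The locus where cleanness fails]
Near an interior point of a hypersurface $\{x=0\}$ with weight $b(y)$, Theorem \ref{thm:main} says that $\Pi_t(p,\cdot)$ is the sum of the boundary measure $a\,\one_{\{b=0\}}\,\delta_0(dx)\,dy$ and of an interior density with expansion
\[
a\,\frac{x^{b-1}}{\Gamma(b)}+\sum_{j\geq0}\sum_{e\leq N_j}a_{je}\,x^{b+j}(\log x)^e.
\]
The functions $a$ and $a_{je}$ are smooth in $(t,p,y)$, also across the edge of $\{b=0\}$, which may be an arbitrary closed set. Thus a single smooth function gives both the mass on the boundary and the leading singularity of the interior density.
\end{rmk}

A hypersurface is \emph{tangent} if its weight vanishes identically. Reaching it corresponds to the permanent loss of a type. Our second result describes when and where this happens, with no condition on the other weights.

\begin{thm}[Hitting distributions]\label{thm:hit}
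Let $H$ be a tangent hypersurface and let $\tau_H$ be its hitting time. For every face $\Sigma\subseteq H$ there is a continuous function $h_\Sigma:(0,\infty)\times P\times\Sigma\to[0,\infty)$ such that, for all $p\notin H$,
\[
\QQ^p\big(\tau_H\in dt,\ \omega(\tau_H)\in dq\big)=\sum_{\Sigma\subseteq H}\one_{Z_\Sigma}(q)\,h_\Sigma(t,p,q)\,d\mu_\Sigma(q)\,dt.
\]
The functions $h_\Sigma$ have properties \emph{(ii)} and \emph{(iii)} of Theorem \ref{thm:main}.
\end{thm}

Since $L$ has smooth coefficients and a product structure to leading order, one might expect an expansion on $P$ itself. We show that this is false in general. Let
\[
\langle df,dg\rangle:=\tfrac12\big(L(fg)-fLg-gLf\big).
\]
On a face, this pairing depends only on the restrictions of $f$ and $g$ to that face.

\begin{thm}[Sharpness]\label{thm:sharp}
Fix $p\in\Int P$, and regard $k_\Sigma$ and $h_\Sigma$ as functions of $(t,q)$.
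\begin{enumerate}
\item[(i)] Each $k_\Sigma$ and each $h_\Sigma$ is positive on a dense open subset of $(0,\infty)\times\Sigma$.
\item[(ii)] If $k_P$ is locally Lipschitz on $(0,\infty)\times P$, then every weight is constant.
\item[(iii)] If $k_P$ is log-smooth on $P$, then $\langle dB_i,dB_j\rangle=0$ on $H_i\cap H_j$ for all $i\neq j$.
\end{enumerate}
The assertions about $k_\Sigma$ also hold for every stationary probability measure that charges $\Int P$.
\end{thm}

\begin{exmp}[Wright--Fisher model with general mutation]
On the simplex of allele frequencies, with positive mutation rates $m_{li}$, let
\[
L=\sum_{i,j}(\delta_{ij}x_i-x_ix_j)\pa_{x_i}\pa_{x_j}+\sum_i\sum_{l\neq i}(m_{li}x_l-m_{il}x_i)\pa_{x_i}.
\]
Then $B_i=\sum_{l\neq i}m_{li}x_l$, and on $H_i\cap H_j$ we have
\[
\langle dB_i,dB_j\rangle=\sum_{\substack{l<l'\\ l,l'\notin\{i,j\}}}x_lx_{l'}(m_{li}-m_{l'i})(m_{lj}-m_{l'j}).
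\]
Hence the stationary density has no expansion on the simplex if there are four distinct alleles with $m_{li}\neq m_{l'i}$ and $m_{lj}\neq m_{l'j}$. This happens for Kimura's two-parameter model of the four nucleotides \cite{Ki}, whenever the transition and transversion rates differ. By Corollary \ref{cor:stat}, the density has a complete expansion on the blown-up simplex.
\end{exmp}

All our estimates are locally uniform in $t>0$. We do not study the limit $t\downarrow0$, and we do not claim that the expansions converge.

\subsection{Comparison with previous research}
In one dimension the weights are numbers, and the heat kernel is described in detail in \cite{CS, EM10}. For the Wright--Fisher operator with constant weights, Shimakura \cite{Sh} found an explicit formula on every face of the simplex. For general mutation rates, Burden and Griffiths \cite{BG} approximated the stationary distribution to first order in the rates.

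For general operators, the regularity in the outgoing variable $p$ is due to Epstein and Mazzeo \cite{EM13} and to Pop \cite{Pop}. It is our only input from the theory of Kimura operators, and we state it as Theorem \ref{thm:schauder}. When all the weights are positive, Epstein and Mazzeo \cite{EM16} proved a Harnack inequality, H\"older estimates and Gaussian upper bounds. They also observed that non-constant weights produce logarithmic singularities, which makes logarithms in an expansion natural to expect.

The closest work is that of Epstein and Pop \cite{EP, EPb}. For clean operators, they prove the decomposition in Theorem \ref{thm:main}(i) with measurable densities, and the existence of hitting densities. They obtain smoothness at the boundary near points where the weights are constant. Theorems \ref{thm:main} and \ref{thm:hit} remove both cleanness and constancy, and give complete expansions. Theorem \ref{thm:sharp} shows that constancy is necessary for smoothness. In \cite[Theorem 1.10]{EP} it is shown that a clean diffusion does not first reach the tangent boundary at a corner. Theorem \ref{thm:hit} gives the mass that a hitting distribution places on each corner in general.

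Several of our tools are classical. Conormal regularity, and the characterization of polyhomogeneity by polynomials in Euler vector fields, come from the work of Melrose \cite{Me} and Mazzeo \cite{Ma}. The blow-up of all corners appears in \cite{HMM}. Expansions with variable exponents along a smooth edge are studied by Schulze \cite{Sc} and by Krainer and Mendoza \cite{KM}. That the Laplace transform turns $x\pa_x^2+b\pa_x$ into a first order operator goes back to Feller \cite{Fe}. We use this transform in all the normal variables of a corner at once. It treats positive and vanishing weights alike, and it keeps track of the mass on the boundary.

\subsection{Outline of the article}
In \S\ref{sec:conormal} we prove that solutions of the forward equation are conormal. In \S\ref{sec:corner} we expand such a solution at a single corner. We assemble these expansions in \S\ref{sec:structure}, where we prove Theorem \ref{thm:main} and Corollary \ref{cor:stat}. Theorems \ref{thm:hit} and \ref{thm:sharp} are proved in \S\ref{sec:hit}. Appendix \ref{sec:app} contains the facts about log-smooth functions that we use.

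\subsection{Notation}
A \emph{b-operator} is a differential operator generated by smooth functions, the fields $x_i\pa_{x_i}$, and the derivatives in the remaining variables. A polynomial is \emph{admissible} if it is monic and all its roots lie in $\mathbb N_0$. We put $|x_I|:=\sum_{i\in I}x_i$. We fix a smooth non-increasing function $\phi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. We often use this form of the Sobolev embedding theorem:
\begin{enumerate}
\item[(S)] If a distribution $F$ on a ball satisfies $|\pa^\alpha F(f)|\leq C_\alpha\|f\|_{C^N}$ for all $\alpha$, with $N$ fixed, then $F$ is smooth. On a smaller ball, each derivative of $F$ is bounded by a constant times the largest of finitely many $C_\alpha$.
\end{enumerate}

\section{Conormal regularity of forward solutions}\label{sec:conormal}

In this section we show that differentiation along the boundary does not raise the order of a solution of the forward equation. We obtain this by duality from the Schauder estimates for the backward equation.

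For $0<\kappa<1$, let $\|g\|_\kappa$ be the H\"older norm of exponent $\kappa$ on $[0,T]\times P$, for the distance given in adapted coordinates by
\[
\sum_i\big|\sqrt{x_i}-\sqrt{x_i'}\big|+|y-y'|+|t-t'|^{1/2}.
\]
It is dominated by the ordinary $C^{0,\kappa}$ norm.

\begin{thm}[Schauder estimates, {\cite[Theorem 10.0.2]{EM13}}]\label{thm:schauder}
For $g\in C^\infty([0,T]\times P)$, the problem $(\pa_t+L)u=g$, $u(T,\cdot)=0$, has a unique smooth solution. In adapted coordinates, the $\|\cdot\|_\kappa$-norms of
\[
u,\quad u_t,\quad u_{x_i},\quad u_{y_l},\quad\sqrt{x_ix_j}\,u_{x_ix_j},\quad\sqrt{x_i}\,u_{x_iy_l},\quad u_{y_ly_k}
\]
are at most $C\|g\|_\kappa$. If $g=0$ for $t\leq t_0$, where $t_0>0$, then $\|u(0,\cdot)\|_{C^N(P)}\leq C_{N,t_0}\|g\|_\kappa$ for all $N$.
\end{thm}

The last assertion follows from the higher order estimates in the cited theorem, applied to $\chi(t)u$ for a nested sequence of cutoffs $\chi$; see also \cite{Pop}. These results do not require cleanness.

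\begin{defn}[Forward solutions]
Let $c\in C^\infty(P)$. A \emph{forward solution} for $L+c$ is a linear functional $\nu$ on $C_c^\infty((0,\infty)\times P)$ with two properties. First, $\nu((\pa_t+L+c)\varphi)=0$ for all test functions $\varphi$. Second, $|\nu(g)|\leq C\|g\|_\kappa$ for every $\kappa\in(0,1)$, with $C$ depending on $\kappa$ and on a compact set containing the support of $g$. A family $\{\nu^p\}_{p\in P}$ is \emph{smooth} if each $\nu^p(g)$ is smooth in $p$, and each derivative $\pa_p^\alpha\nu^p$ is a forward solution with constants independent of $p$.
\end{defn}

The measures $\nu^p=\Pi_t(p,\cdot)\,dt$ form a smooth family of forward solutions for $L$. Indeed, $\nu^p(g)=-u(0,p)$, with $u$ as in Theorem \ref{thm:schauder}.

\begin{prop}[Conormal regularity]\label{prop:conormal}
Let $\nu$ be a forward solution and let $\zeta\in C_c^\infty((0,T)\times P)$. Let $W=V_1\cdots V_N$, where each $V_j$ is either $\pa_t$ or a smooth vector field on $P$ that is tangent to all the boundary hypersurfaces. Then, for every $\kappa\in(0,1)$,
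\[
|\nu(\zeta\,Wg)|\leq C\|g\|_\kappa,\qquad\forall\,g\in C^\infty([0,T]\times P).
\]
The constant depends on $\nu$ only through the constants in the definition of a forward solution.
\end{prop}

\begin{proof}
Let $\cK$ be the space of operators on $P$ that, in each adapted chart, are the sum of a b-operator of order two and of smooth multiples of the $x_i\pa_{x_i}^2$ and $\pa_{x_i}$. It contains $L$ and the tangent vector fields. We have
\[
[x_j\pa_{x_j},x_i\pa_{x_i}^2]=-\delta_{ij}x_i\pa_{x_i}^2,\qquad[x_j\pa_{x_j},\pa_{x_i}]=-\delta_{ij}\pa_{x_i},
\]
and the commutator of an element of $\cK$ with a smooth function is a b-operator of order one. Hence $[V_j,\cK]\subseteq\cK$. By moving commutators to the right, we can write $[L,W]$ as a finite sum of terms $W'K$, where $K\in\cK$ and $W'$ is a product of fewer than $N$ of the $V_j$.

We argue by induction on $N$. The case $N=0$ is part of the definition. The difference $\zeta Wg-W(\zeta g)$ involves only shorter products, so it suffices to bound $\nu(W(\zeta g))$. Let $u$ solve $(\pa_t+L)u=\zeta g$ with $u(T,\cdot)=0$, and let $\chi\in C_c^\infty((0,T))$ equal $1$ on the support of $\zeta$. Testing the equation for $\nu$ with $\chi Wu$ gives
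\[
\nu\big(W(\zeta g)\big)=-\nu\big((\chi'+c\chi)\,V_1\cdots V_{N-1}(V_Nu)\big)-\sum\nu\big(\chi\,W'(Ku)\big).
\]
By Theorem \ref{thm:schauder}, the norms $\|V_Nu\|_\kappa$ and $\|Ku\|_\kappa$ are at most $C\|g\|_\kappa$. The induction hypothesis therefore bounds every term on the right.
\end{proof}

\section{The forward equation near a corner}\label{sec:corner}

We now expand a conormal solution in the distance to one corner. We state the result in \S\ref{sec:spaces}, establish the basic estimate for the model operator in \S\ref{sec:model}, and iterate it in \S\ref{sec:iterate}.

\subsection{Spaces defined by the Laplace transform}\label{sec:spaces}
Let $J$ be a finite non-empty set. We use variables $\xi\in\RR^J$ and $w\in Y$, where $Y$ is an open ball. All estimates are locally uniform in $w$. We fix smooth functions $b_i(\xi,w)$, $i\in J$, with $b_i^0(w):=b_i(0,w)\geq0$, and we set
\[
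\beta:=\sum_ib_i^0,\qquad\theta_iu:=\pa_{\xi_i}(\xi_iu),\qquad D:=\sum_i\theta_i-\beta,\qquad\cM:=\sum_i\pa_{\xi_i}(\theta_i-b_i^0).
\]
For a distribution $u$ on $\RR^J\times Y$ supported in $[0,3]^J\times Y$, we define
\[
\widehat u(\tau,w):=\big\langle u(\cdot,w),e^{-\sum_i\xi_i/\tau_i}\big\rangle,\qquad\operatorname{Re}\tau_i>0.
\]
Then
\begin{equation}\label{eq:rules}
\widehat{\pa_{\xi_i}u}=\tau_i^{-1}\widehat u,\qquad\widehat{\theta_iu}=\tau_i\pa_{\tau_i}\widehat u,\qquad\widehat{\xi_iu}=\tau_i\,\widehat{\theta_iu}.
\end{equation}
The transform of $\gamma_{b^0}$ is $\tau^{b^0}:=\prod_i\tau_i^{b_i^0}$. We write $\|\tau\|:=\max_i|\tau_i|$, $[\tau_i]:=\min(|\tau_i|,1)$ and $[\tau]:=\max_i[\tau_i]$.

\begin{defn}
For $\sigma\in\mathbb Z$, the space $\cA^\sigma$ consists of the distributions $u$ as above such that $\widehat u$ is smooth and
\[
|\widehat{Vu}(\tau,w)|\leq C_{V,\eps}\,[\tau]^{\beta(w)+\sigma}\prod_i[\tau_i]^{-\eps}
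\]
for all $\eps>0$ and all products $V$ of the $\theta_i$ and the $\pa_w$.
\end{defn}

The spaces $\cA^\sigma$ decrease as $\sigma$ increases. Roughly, $u\in\cA^\sigma$ has mass $s^{\beta+\sigma}$ within distance $s$ of the corner. The order of $u$ at the other boundary faces does not depend on $\sigma$, and this is essential below.

\begin{lem}\label{lem:spaces}
\begin{enumerate}
\item[(i)] Every b-operator preserves $\cA^\sigma$, and $\xi_i\cA^\sigma\subseteq\cA^{\sigma+1}$.
\item[(ii)] There is an $N$, depending only on $\sigma$, $J$ and an upper bound for $\beta$, such that for $u\in\cA^\sigma$, $s\in(0,1]^J$ and smooth $\psi$ supported in a fixed compact set,
\[
\big|\big\langle u(\cdot,w),\psi\big((\xi_i/s_i)_i\big)\big\rangle\big|\leq C\|\psi\|_{C^N}\,\|s\|^{\beta+\sigma}\prod_is_i^{-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cut off a smooth function $g$ outside a neighborhood of $[0,3]^J$, and write it as $\int\tilde g(\eta,w)e^{-\mathrm i\eta\cdot\xi}d\eta$, where $\tilde g$ decays rapidly. Then $\widehat{gu}(\tau)$ is the integral against $\tilde g$ of the values of $\widehat u$ at the points with coordinates $(\tau_i^{-1}+\mathrm i\eta_i)^{-1}$. This substitution changes $[\tau_i]$ by a factor of at most $1+|\eta_i|$ in either direction. By Leibniz's rule, multiplication by $g$ therefore preserves $\cA^\sigma$, and so does every b-operator. The gain for $\xi_i$ follows from \eqref{eq:rules} when $|\tau_i|\leq1$. When $|\tau_i|>1$ we have $[\tau]=1$, and there is nothing more to prove.

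For (ii), write $\psi(\xi)=\int\check\psi(\eta)e^{-\sum_i(1+\mathrm i\eta_i)\xi_i}d\eta$, with $\check\psi$ rapidly decreasing. The pairing equals
\begin{equation}\label{eq:parseval}
\int\check\psi(\eta)\,\widehat u\Big(\Big(\frac{s_i}{1+\mathrm i\eta_i}\Big)_i,w\Big)\,d\eta,
\end{equation}
and we apply the definition with $\eps=1$.
\end{proof}

\begin{prop}[Expansion at a corner]\label{prop:corner}
Let $\sigma_0\leq0$, and suppose that $u\in\cA^{\sigma_0}$ satisfies
\begin{equation}\label{eq:corner}
\sum_i\pa_{\xi_i}(\theta_i-b_i)u=Qu+f,
\end{equation}
where $Q$ is a b-operator and $f\in\bigcap_\sigma\cA^\sigma$. Then the following hold.
\begin{enumerate}
\item[(i)] For every $M$ there is an admissible polynomial $\fp$ such that $\fp(D)u\in\cA^M$.
\item[(ii)] We have $u\in\cA^0$ and $Du\in\cA^1$. There is a smooth function $a(w)$ such that, for all $\psi\in C_c^\infty(\RR^J)$ and locally uniformly in $w$,
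\[
\lim_{s\downarrow0}s^{-\beta}\big\langle u(\cdot,w),\psi(\xi/s)\big\rangle=a(w)\,\gamma_{b^0(w)}(\psi).
\]
\item[(iii)] If $u\geq0$ and $a\equiv0$, then $u\in\cA^M$ for all $M$.
\end{enumerate}
The polynomial $\fp$ depends only on $M$, $\sigma_0$, $J$ and the order of $Q$. The estimates in \emph{(i)} and \emph{(ii)} are uniform when $u$, $f$ and the coefficients range over bounded sets.
\end{prop}

\subsection{The model operator}\label{sec:model}
After a Laplace transform, $\cM$ is conjugate to differentiation along the diagonal $\one=(1,\dots,1)$. This yields the following estimate.

\begin{lem}[Transport estimate]\label{lem:transport}
Let $u\in\cA^{\sigma_0}$, and suppose that $\cM u=g_0+\sum_i\pa_{\xi_i}g_i$, where $g_0\in\cA^{\sigma-1}$ and $g_i\in\cA^\sigma$. Put $M=\max(\sigma,0)$. Then
\[
D(D-1)\cdots(D-M+1)u\in\cA^\sigma,
\]
where the product is empty if $M=0$.
\end{lem}

\begin{proof}
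Only the region $\|\tau\|\leq1$ needs an argument. Set $v:=\tau^{-b^0}\widehat u$ and $h:=\widehat g_0+\sum_i\tau_i^{-1}\widehat g_i$. By \eqref{eq:rules},
\begin{equation}\label{eq:transport}
\sum_i\pa_{\tau_i}v=\tau^{-b^0}h,\qquad\text{and hence}\qquad v(\tau)=v(\tau+\one)-\int_0^1(\tau^{-b^0}h)(\tau+s\one)\,ds.
\end{equation}
The operator $D$ acts on $v$ as $E=\sum_i\tau_i\pa_{\tau_i}$, and
\[
E(E-1)\cdots(E-M+1)=\sum_{|\alpha|=M}\frac{M!}{\alpha!}\,\tau^\alpha\pa_\tau^\alpha.
\]
So the transform that we must estimate is a linear combination, over $|\alpha|=M$, of
\begin{equation}\label{eq:terms}
\prod_i\Big(\frac{\tau_i}{\tau_i+1}\Big)^{b_i^0+\alpha_i}u_\alpha(\tau+\one)-\int_0^1\prod_i\Big(\frac{\tau_i}{\tau_i+s}\Big)^{b_i^0+\alpha_i}h_\alpha(\tau+s\one)\,ds.
\end{equation}
Here $h_\alpha=\tau^{b^0+\alpha}\pa_\tau^\alpha(\tau^{-b^0}h)$ is a polynomial in the $\tau_i\pa_{\tau_i}$ applied to $h$, and $u_\alpha$ is obtained in the same way from $\widehat u$.

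Since $\operatorname{Re}\tau_i>0$, the modulus $|\tau_i+s|$ is comparable to $|\tau_i|+s$. Also $b_i^0+\alpha_i\geq0$ and $M\geq\sigma$. Therefore
\[
\prod_i\Big|\frac{\tau_i}{\tau_i+s}\Big|^{b_i^0+\alpha_i}\leq C\Big(\frac{\|\tau\|}{\|\tau\|+s}\Big)^{\beta+M}\leq C\Big(\frac{\|\tau\|}{\|\tau\|+s}\Big)^{\beta+\sigma}.
\]
By hypothesis, $u_\alpha(\tau+\one)$ is bounded and
\[
|h_\alpha(\tau+s\one)|\leq C(\|\tau\|+s)^{\beta+\sigma}\prod_i|\tau_i|^{-\eps}\sum_i\frac1{|\tau_i|+s}.
\]
The integral of the last sum is at most $\sum_i\log(2/|\tau_i|)$. Thus \eqref{eq:terms} is bounded by $C\|\tau\|^{\beta+\sigma}\prod_i|\tau_i|^{-2\eps}$. Applying $\tau_i\pa_{\tau_i}$ or $\pa_w$ to \eqref{eq:terms} gives terms of the same form, with additional factors that are either bounded or of size at most $C\log(2/|\tau_i|)$. The same bound follows for these terms, after adjusting $\eps$.
\end{proof}

\subsection{Iteration}\label{sec:iterate}

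\begin{proof}[Proof of Proposition \ref{prop:corner}]
We rewrite \eqref{eq:corner} as
\[
\cM u=g_0+\sum_i\pa_{\xi_i}g_i,\qquad g_0:=Qu+f,\qquad g_i:=(b_i-b_i^0)u.
\]
Each $b_i-b_i^0$ is a combination of the $\xi_j$ with smooth coefficients. We divide the proof into four steps.

\step{1}{Proof of (i)}
For $\sigma\geq\sigma_0$, let $\cE^\sigma$ be the vector space of all $u'\in\cA^{\sigma_0}$ such that $\fp(D)u'\in\cA^\sigma$ for some admissible $\fp$. The operator $D$ commutes with the $\theta_i$ and with functions of $w$, and
\[
\fp(D-1)\,\xi_i=\xi_i\,\fp(D),\qquad\fp^2(D)\,\pa_w=\pa_w\,\fp^2(D)+2(\pa_w\beta)\,\fp'(D)\fp(D).
\]
Hence $\xi_i\cE^\sigma\subseteq\cE^{\sigma+1}$, and $\cE^\sigma$ is preserved by $\theta_i$, by $\pa_w$, and by polynomials in $\xi$ with coefficients smooth in $w$. A smooth function differs from a Taylor polynomial in $\xi$ by smooth multiples of monomials of degree $\sigma-\sigma_0$, and these map $\cA^{\sigma_0}$ into $\cA^\sigma$. So every b-operator preserves $\cE^\sigma$.

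Suppose that $u\in\cE^\sigma$, as is the case for $\sigma=\sigma_0$. Then $g_0\in\cE^\sigma$ and $g_i\in\cE^{\sigma+1}$. Choose an admissible $\fp$ such that $\fp(D+1)g_0\in\cA^\sigma$ and $\fp(D)g_i\in\cA^{\sigma+1}$ for all $i$. Since $(D+1)\pa_{\xi_i}=\pa_{\xi_i}D$, we have
\[
\cM\,\fp(D)u=\fp(D+1)g_0+\sum_i\pa_{\xi_i}\fp(D)g_i.
\]
Lemma \ref{lem:transport} now gives $u\in\cE^{\sigma+1}$, and (i) follows by induction. The polynomials arise from a fixed sequence of products and shifts, and every estimate involves only finitely many seminorms of the data. This gives the stated uniformity.

\step{2}{Integration along rays}
For $0<s<1$ and $j\in\mathbb N_0$,
\begin{equation}\label{eq:ray}
\widehat u(\tau)-s^{-\beta-j}\widehat u(s\tau)=\int_s^1\lambda^{-\beta-j}\,\widehat{(D-j)u}(\lambda\tau)\,\frac{d\lambda}\lambda.
\end{equation}
Suppose that $(D-j)u\in\cA^\sigma$ for some $\sigma>j$, and let $v=\tau^{-b^0}\widehat u$. Then
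\[
v_j(\tau,w):=\lim_{s\downarrow0}s^{-j}v(s\tau,w)
\]
exists locally uniformly, with all derivatives. It is holomorphic and homogeneous of degree $j$ in $\tau$. If $v_j=0$, then \eqref{eq:ray} with $s=0$ shows that $u\in\cA^\sigma$. This step does not use the equation, so it applies to any element of $\cA^{\sigma_0}$.

\step{3}{Proof of (ii)}
If $u\in\cA^\sigma$, then $g_0\in\cA^\sigma$ and $g_i\in\cA^{\sigma+1}$. Repeated use of Lemma \ref{lem:transport} gives first $u\in\cA^0$, and then $Du\in\cA^1$. So $v_0$ exists. For fixed $\tau$, the right side of the differential equation in \eqref{eq:transport}, evaluated at $s\tau$, is $O(s^{-1/2})$. Therefore $\sum_i\pa_{\tau_i}v_0=0$, and
\[
v_0(\tau)=v_0(\tau+s\one)=v_0(\tau/s+\one)\longrightarrow v_0(\one)=:a(w)\qquad\text{as }s\to\infty.
\]
Thus $s^{-\beta}\widehat u(s\tau)\to a\,\tau^{b^0}$ as $s\downarrow 0$. By \eqref{eq:ray}, these functions are bounded by $C\prod_i|\tau_i|^{-1}$ for $\|\tau\|\leq1$, uniformly in $s$. We conclude by dominated convergence in \eqref{eq:parseval}.

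\step{4}{Proof of (iii)}
Since $v_0=a=0$, Step 2 gives $u\in\cA^1$. Suppose that $u\in\cA^M$ for some $M\geq1$. By Lemma \ref{lem:transport}, $D(D-1)\cdots(D-M)u\in\cA^{M+1}$. For an element of $\cA^M$, the limits in Step 2 vanish when $j<M$. We may therefore remove the factors $D-j$, $j<M$, one at a time, and obtain $(D-M)u\in\cA^{M+1}$. As in Step 3, we find $\sum_i\pa_{\tau_i}v_M=0$. Hence $v_M(\one)=v_M(2\cdot\one)=2^Mv_M(\one)$, and so $v_M(\one)=0$. For real $\tau\in(0,1]^J$, positivity gives $0\leq\widehat u(s\tau)\leq\widehat u(s\one)$. So $v_M$ vanishes at these points, and hence identically. By Step 2, $u\in\cA^{M+1}$.
\end{proof}

\section{Structure of the transition probabilities}\label{sec:structure}

In this section we combine the expansions at the different corners. We prove a more general statement, which contains Theorem \ref{thm:main} and Corollary \ref{cor:stat} and which we use again for hitting distributions.

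\begin{thm}\label{thm:general}
Let $\nu^p=\nu_t^p\,dt$ be a smooth family of forward solutions for $L+c$, where the $\nu_t^p$ are non-negative measures that depend weakly continuously on $t$. Then the conclusions of Theorem \ref{thm:main} hold with $\nu_t^p$ in place of $\Pi_t(p,\cdot)$.
\end{thm}

\begin{proof}
Steps 1--4 take place in one adapted chart, for $(x,y)$ near the origin and $t$ in a compact interval. For $I\subseteq\{1,\dots,n\}$ we write $\beta_I:=\sum_{i\in I}b_i$, evaluated at $x_I=0$. Push the measure $\phi(|x_I|/s)\,\nu^p$ forward under the projection that forgets $x_I$, and let $G_I(s,x_{I^c},y,t,p)$ be its density with respect to
\[
dw:=dy\,dt\prod_{j\notin I}\frac{dx_j}{x_j},\qquad\text{on }\{x_j>0:\ j\notin I\}.
\]
A priori, $G_I$ is a distribution. When $I=\emptyset$ the variable $s$ is omitted throughout, and $G_\emptyset$ is $x_1\cdots x_n$ times the interior density. Let $V$ denote any product of $s\pa_s$, $x_j\pa_{x_j}$, $\pa_y$, $\pa_t$ and $\pa_p$. The estimates in Steps 1 and 2 do not use positivity. So they apply to $\pa_p^\alpha\nu^p$, which accounts for the derivatives in $p$.

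\step{1}{A priori estimate}
On $\phi(|x_I|/s)$, the field $s\pa_s$ acts as $-\sum_{i\in I}x_i\pa_{x_i}$. Proposition \ref{prop:conormal}, together with (S) in the variables $(\log x_{I^c},y,t)$, shows that $G_I$ is smooth and that
\begin{equation}\label{eq:apriori}
|VG_I|\leq C_V\Big(s\prod_{j\notin I}x_j\Big)^{-1}.
\end{equation}
By continuity, $G_I$ also gives the density of the push-forward of $\phi(|x_I|/s)\nu_t^p$ for every fixed $t$.

\step{2}{Estimate at one corner}
Let $J\supseteq I$ be non-empty. Fix values $x_j^*>0$ for $j\notin J$, and set
\[
\delta:=\min\big\{R/4,\ x_j^*:j\notin J\big\},\qquad\xi:=x_J/\delta,\qquad w:=\big((\log(x_j/x_j^*))_{j\notin J},\,y,\,t\big).
\]
For $j\notin J$, the operators $\delta x_j\pa_{x_j}^2$ and $\delta\pa_{x_j}$ equal $\delta/x_j$ times polynomials in $x_j\pa_{x_j}$. Therefore
\[
\delta(\pa_t+L+c)=\sum_{i\in J}\big(\xi_i\pa_{\xi_i}^2+b_i\pa_{\xi_i}\big)+(\text{a b-operator in }(\xi,w)).
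\]
For $w$ in a fixed small ball, all coefficients are bounded in $C^\infty$ independently of $x^*$.

Let $\chi(\xi)$ be a cutoff supported in $(-1,3)^J$ and equal to $1$ near $[0,2]^J$. Let $u$ be $\chi\nu^p$, written in the variables $(\xi,w)$. For any smooth $\chi_1$ supported in $(-1,3)^J$ and any test function $g(w)$,
\[
\big\|\chi_1(\xi)\,e^{-\sum_i\xi_i/\tau_i}\,g(w)\big\|_\kappa\leq C\delta^{-1}\|g\|_{C^1}\prod_i[\tau_i]^{-\kappa}.
\]
Here $\kappa$ is arbitrarily small. So Proposition \ref{prop:conormal} and (S) show that $\delta u$ is bounded in $\cA^{\sigma_0}$, uniformly in $x^*$, for a fixed integer $\sigma_0\leq-\sup\beta_J$. The same holds with a slightly larger cutoff.

The transposed equation for $u$ has the form \eqref{eq:corner}. The term $f$ comes from the commutator with $\chi$, which is a b-operator whose coefficients vanish near $\xi=0$. By Lemma \ref{lem:spaces}(i), $\delta f$ is bounded in every $\cA^\sigma$. Thus Proposition \ref{prop:corner} applies, with a polynomial $\fp$ and constants that do not depend on $x^*$.

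Put
\[
\ell:=\max\{s,\ x_j:j\in J\setminus I\},\qquad E_J:=s\pa_s+\sum_{j\in J\setminus I}x_j\pa_{x_j}.
\]
The action of $D$ on $u$ corresponds to the action of $E_J-\beta_J$ on $G_I$. We apply Lemma \ref{lem:spaces}(ii), with the scale $s/\delta$ in the directions of $I$ and the scales $x_j/\delta$ in the directions of $J\setminus I$. Then we apply (S) in the variables $\log x_{J\setminus I}$. At points with $x_{J^c}=x^*$ and $\ell\leq\delta$, we obtain
\begin{equation}\label{eq:face}
\big|V\,\fp(E_J-\beta_J)\,G_I\big|\leq C_V\,(\ell/\delta)^{\beta_J+M}\Big(s\prod_{j\notin I}x_j\Big)^{-n}.
\end{equation}
For $M=1$ we may take $\fp(z)=z$.

Let $\nu_w$ be the slice of $\nu^p$ at a given value of $(x_{J^c},y,t)$. It is a non-negative measure in the variables $x_J$. By Proposition \ref{prop:corner}(ii), there is a smooth function $a_J$ such that
\begin{equation}\label{eq:leading}
\lim_{s\downarrow0}s^{-\beta_J}\,\nu_w\big(\psi(x_J/s)\big)=a_J(w)\,\gamma_{b_J}(\psi),
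\end{equation}
locally uniformly in $w$, where $b_J=(b_i)_{i\in J}$ is evaluated at $x_J=0$. By positivity, $a_J\geq0$, and \eqref{eq:leading} extends to continuous $\psi$ of compact support.

\step{3}{Log-smoothness}
Order the variables $x_j$, $j\notin I$, as $z_1,\dots,z_d$. Put $z_0:=s$, and form the sector coordinates $r_0,\dots,r_d$, where $r_0=z_0/z_1$ if $d\geq1$ and $r_0=z_0$ if $d=0$. The index $0$ is omitted when $I=\emptyset$. Let $J_l$ be the union of $I$ with the indices of $z_1,\dots,z_l$. On the sector,
\[
r_l\pa_{r_l}=E_{J_l},\qquad\text{and $\ell/\delta$ is comparable to $r_l$ for $J=J_l$.}
\]
The function $\beta_{J_l}$ does not depend on $r_l$. We use \eqref{eq:face} where $\ell\leq\delta$, and \eqref{eq:apriori} elsewhere. These show that $r_l^{-\beta_{J_l}}G_I$ \emph{expands at $r_l=0$}, in the sense of Appendix \ref{sec:app}.

With all the $b_j$ evaluated at $x_I=0$, define
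\[
F_I:=G_I\Big/\Big(s^{\beta_I}\prod_{j\notin I}x_j^{b_j}\Big)=G_I\prod_lr_l^{-\tilde\beta_l},\qquad\tilde\beta_l:=\sum_{j\in J_l}b_j.
\]
Each $\tilde\beta_l$ is smooth in the sector coordinates, and it equals $\beta_{J_l}$ on $\{r_l=0\}$. By Lemma \ref{lem:glue}(i), $F_I$ expands at every $r_l=0$. By Lemma \ref{lem:glue}(ii), $F_I$ is log-smooth, with $(y,t,p)$ as parameters.

\step{4}{Boundary values}
For $J\neq\emptyset$, define
\[
K_J:=a_J\prod_{j\notin J}x_j^{-b_j}\quad\text{on }\{x_J=0\},
\]
and let $K_\emptyset:=F_\emptyset$. The function
\[
c_\phi(\beta):=\gamma_\beta(\phi)=-\frac1{\Gamma(\beta+1)}\int_0^1\phi'(r)\,r^\beta\,dr
\]
is smooth and positive for $\beta\geq0$, and $c_\phi(0)=1$.

Let $J=J_l$, and let $r_l\to0$ while the other sector coordinates stay positive. By \eqref{eq:face} with $\fp(z)=z$, the function $r_l^{-\beta_J}G_I$ converges locally uniformly. We identify the limit from \eqref{eq:leading} and the convolution identity $\gamma_b*\gamma_{b'}=\gamma_{b+b'}$. The result is
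\begin{equation}\label{eq:bv}
\lim_{r_l\to0}F_I=c_\phi(\beta_I)\,K_J\prod_{j\in J\setminus I}\frac1{\Gamma(b_j)},
\end{equation}
with the right side evaluated at $x_J=0$. By Lemma \ref{lem:glue}(iii), $F_I$ is continuous on the closed sector. For $I\neq\emptyset$, its restriction to $\{r_0=0\}$ is log-smooth, and by \eqref{eq:bv} this restriction is $c_\phi(\beta_I)K_I$. So in all cases $K_I$ is log-smooth and continuous on each closed sector of the face $\{x_I=0\}$.

Consider a point of such a sector at which $l$ is the largest index with $r_l=0$. By \eqref{eq:bv} and continuity, the value of $K_I$ there is
\[
K_{J_l}\prod_{j\in J_l\setminus I}\Gamma(b_j)^{-1}.
\]
This depends only on the underlying point of $P$ and on $(t,p)$. Finitely many compact sectors cover a neighborhood of the origin in the face. Hence $K_I$ is continuous on the face itself, and the functions $K_I$ satisfy the relations in Theorem \ref{thm:main}(iii).

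Finally, as $s\to0$, the measure $\phi(|x_I|/s)\nu_t^p$ decreases to the restriction of $\nu_t^p$ to $\{x_I=0\}$. By \eqref{eq:leading}, $G_I$ converges to $\one_{\{\beta_I=0\}}a_I$, boundedly on compact sets. So the restriction of $\nu_t^p$ to the interior of this face is
\begin{equation}\label{eq:stratum}
\one_{\{\beta_I=0\}}\,K_I\prod_{j\notin I}x_j^{b_j-1}\,dx_j\,dy.
\end{equation}

\step{5}{Invariant form}
In the chart, we have $\rho_i=\varphi_ix_i$ with $\varphi_i>0$, and $B_i-b_i$ vanishes on $\{x_i=0\}$. Therefore
\[
d\mu_P=\Theta\prod_ix_i^{b_i-1}\,dx\,dy,
\]
where $\Theta$ is a positive smooth multiple of $\prod_ix_i^{B_i-b_i}$. By Lemma \ref{lem:glue}, $\Theta$ and $1/\Theta$ are continuous and log-smooth in $x$, and hence also in sector coordinates. On the face $\Sigma=\{x_I=0\}$,
\[
d\mu_\Sigma=\Theta\prod_{i\in I}\varphi_i^{-b_i}\prod_{j\notin I}x_j^{b_j-1}\,dx_j\,dy.
\]
Define $k_\Sigma:=K_I/\Theta$. Properties (ii) and (iii) follow from Step 4. Property (i) follows from \eqref{eq:stratum}, because $\varphi_i^{-b_i}=1$ on $Z_\Sigma$.

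For (iv), observe that $\int\psi(\varphi x)\,d\gamma_b(x)=\varphi^{-b}\gamma_b(\psi)$, and that $s^{\beta_I-\sum_{i\in I}B_i}\to1$ uniformly where $|x_I|\leq Cs$. So (iv) follows from \eqref{eq:leading} when $f$ is supported in the chart. It shows that $k_\Sigma$ does not depend on the chart. A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:stat}]
Apply Theorem \ref{thm:general} to $\nu_t^p=\Pi_t(p,\cdot)$, and to $\nu_t^p=\pi$ for a stationary measure $\pi$. In the second case, (iv) shows that $k_\Sigma$ does not depend on $(t,p)$.
\end{proof}

\section{Hitting distributions and sharpness}\label{sec:hit}

In \S\ref{sec:hitting} we identify a hitting distribution with the leading coefficient of a forward solution for a conjugated operator. In \S\ref{sec:sharp} we show that leading coefficients cannot vanish on open sets, and we compute the first correction term.

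\subsection{Hitting distributions of tangent hypersurfaces}\label{sec:hitting}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Let $H=H_1$ and $\rho=\rho_1$.

\step{1}{Conjugation}
Since $B_1\equiv0$ on $H$, we have $L\rho=c\rho$ with $c$ smooth. So $e^{-Ct}\rho(\omega(t))$ is a non-negative supermartingale for large $C$, and the process stays in $H$ after $\tau_H$. Moreover,
\[
L(\rho f)=\rho\,(L^\sharp+c)f,\qquad L^\sharp f:=Lf+2\rho^{-1}\langle d\rho,df\rangle.
\]
In adapted coordinates, $L^\sharp-L$ is $2\pa_{x_1}$ plus a tangent vector field. Thus $L^\sharp$ is a generalized Kimura operator with weight $2$ on $H$, and with the same weights as $L$ on the other hypersurfaces. The measures $\rho\,\Pi_t(p,\cdot)\,dt$ form a smooth family of forward solutions for $L^\sharp+c$. Let $k_\Sigma^\sharp$ be the functions that Theorem \ref{thm:general} assigns to this family. For $\Sigma\subseteq H$, set
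\[
h_\Sigma:=\varphi_1k_\Sigma^\sharp,\qquad\text{where }\varphi_1:=\big(\rho^{-1}\langle d\rho,d\rho\rangle\big)\big|_H>0.
\]
In adapted coordinates, this $\varphi_1$ is the value of $\rho/x_1$ on $H$. The functions $h_\Sigma$ have the stated regularity. It remains to identify the joint law $\mathsf h$ of $(\tau_H,\omega(\tau_H))$.

\step{2}{A test function}
Take adapted coordinates centered at an interior point of $\Sigma\subseteq H$, so that $\Sigma=\{x=0\}$. Put $w=(y,t)$ and $x=s\xi$. In the variables $(\xi,w)$,
\[
\cL_s:=s(\pa_t+L)=\xi_1\pa_{\xi_1}^2+\mathcal B_s.
\]
The operator $\mathcal B_s$ is smooth in $s$ down to $s=0$, and it involves $\pa_{\xi_1}$ only through $\xi_1\pa_{\xi_1}$. Let $f=f_0(w)\,\phi(\xi_1+\dots+\xi_n)$, where $f_0$ is smooth with compact support, and let $f_1:=\cL_sf$. Then
\[
\cL_s(\xi_1\log\xi_1\,f_1)=f_1+\xi_1\log\xi_1\,g_1+\xi_1g_2,
\]
where $g_1$ and $g_2$ are smooth in $(s,\xi,w)$ and have compact support. The function
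\[
u_s:=f-\xi_1\log\xi_1\,f_1+\tfrac12\xi_1^2\log\xi_1\,g_1
\]
is continuous, is smooth off $H$, and equals $f$ on $H$. It satisfies $\cL_su_s=\xi_1\Psi_s$, where $\Psi_s$ is continuous in $(s,\xi,w)$ and has compact support. We apply Dynkin's formula up to the first time that $\rho\leq1/N$, and let $N\to\infty$. Since $x_1=0$ after $\tau_H$, we obtain
\begin{equation}\label{eq:dynkin}
\mathsf h\big(f(x/s,w)\big)=s^{-2}\int\Psi_s(x/s,w)\,x_1\,d\Pi_t(p,\cdot)\,dt.
\end{equation}

\step{3}{Passage to the limit}
As $s\to0$, the left side of \eqref{eq:dynkin} tends to $\mathsf h(f_0\one_\Sigma)$. Let $\beta':=b_2+\dots+b_n$ at $x=0$. By \eqref{eq:leading} for $L^\sharp$, the slices of $x_1\Pi_t(p,\cdot)$, dilated by $1/s$ and multiplied by $s^{-2-\beta'}$, converge to
\[
a(w)\,\gamma_2\otimes\gamma_{b_2}\otimes\dots\otimes\gamma_{b_n},
\]
locally uniformly in $w$. Hence the right side of \eqref{eq:dynkin} tends to
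\[
\int\one_{\{\beta'=0\}}\,a(w)\int_0^\infty\xi_1\Psi_0(\xi_1,0,w)\,d\xi_1\,dw.
\]
Where $\beta'=0$ and $\xi_2=\dots=\xi_n=0$, the operator $\cL_0$ reduces to $\xi_1\pa_{\xi_1}^2$. So the inner integral equals
\[
\big[\xi_1\pa_{\xi_1}u_0-u_0\big]_0^\infty=f_0(w).
\]
Thus $\mathsf h=\one_{\{\beta'=0\}}\,a\,dw$ on $\Int\Sigma$. The leading coefficient for $\rho\,\Pi_t(p,\cdot)$ is $\varphi_1a$. By Step 5 in the proof of Theorem \ref{thm:general}, on $\{\beta'=0\}$ we have $k_\Sigma^\sharp\,d\mu_\Sigma\,dt=\varphi_1^{-2}(\varphi_1a)\,dw$. Therefore $a\,dw=h_\Sigma\,d\mu_\Sigma\,dt$ on this set.
\end{proof}

\subsection{Sharpness of the expansions}\label{sec:sharp}

\begin{lem}[Non-vanishing]\label{lem:nonvanishing}
Let $\nu=\nu^p$ be as in Theorem \ref{thm:general}. If $k_\Sigma$ vanishes near a point of $(0,\infty)\times\Int\Sigma$, then $\nu$ vanishes in a neighborhood of that point in $(0,\infty)\times P$.
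\end{lem}

\begin{proof}
The case $\Sigma=P$ is immediate. Otherwise, center adapted coordinates at the point, and put $r=x_1+\dots+x_n$. By Proposition \ref{prop:corner}(iii), we have $\nu(r\leq s)=O(s^M)$ near the point, for all $M$.

Let $\zeta$ be a cutoff with small support, with $0\leq\zeta\leq1$, and equal to $1$ near the point. The decay just obtained allows us to test the equation with $\zeta^{2N+2}r^{-N}$: we multiply by $1-\phi(r/s)$ and let $s\to0$. We have
\[
\langle dr,dr\rangle=r+O(r^2),\qquad|\langle dr,d\zeta\rangle|\leq Cr,\qquad|Lr|\leq C.
\]
So for all large $N$, with $C$ independent of $N$,
\[
(\pa_t+L+c)\big(\zeta^{2N+2}r^{-N}\big)\geq\tfrac12N^2(\zeta^2/r)^{N+1}-CN^2(\zeta^2/r)^N.
\]
It follows that $\int(\zeta^2/r)^{N+1}d\nu\leq2C\int(\zeta^2/r)^Nd\nu<\infty$ for all large $N$. Hence $\zeta^2/r\leq2C$ holds $\nu$-almost everywhere, which proves the lemma.
\end{proof}

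\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\step{1}{Proof of (i)}
The interior density of $\Pi_t(p,\cdot)$ is a smooth non-negative solution of a parabolic equation. If it vanished at an interior point at time $t_0$, the strong maximum principle would make it vanish on $(0,t_0]\times\Int P$. This is impossible, because $\Pi_t(p,\cdot)\to\delta_p$ as $t\to0$. In the same way, a stationary measure that charges $\Int P$ has a positive density there. Now (i) follows from Lemma \ref{lem:nonvanishing}, applied to these solutions and to $\rho\,\Pi_t(p,\cdot)\,dt$.

\step{2}{The first correction}
Center adapted coordinates at an interior point of a face $\Sigma$ of codimension $n\in\{1,2\}$. By moving a tangent vector field into the remaining terms of \eqref{eq:L}, we may assume that $b_i$ does not depend on $x_i$. Write the interior density as $F\prod_ix_i^{b_i-1}$. Then $F=\Theta k_P$, with $\Theta$ as in \S\ref{sec:structure}.

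Suppose that $k_P$ is log-smooth in $x$, as is automatic when $n=1$. The function $F$ is continuous, so Lemma \ref{lem:glue}(iii), applied to one variable at a time, gives
\[
F=F_0+\sum_ix_iP_i(\log x_i)+\mathcal R.
\]
Here $F_0$ and the coefficients of the polynomials $P_i$ are smooth in $(y,t)$. Along each ray $x=\lambda\xi$ with $\xi\in(0,\infty)^n$, the remainder $\mathcal R$ and all its b-derivatives are $O(\lambda^{3/2})$.

We substitute this into the forward equation and divide by $\prod_ix_i^{b_i-1}$. For the normal terms we use
\[
x_i^{1-b_i}\,\pa_{x_i}(\pa_{x_i}x_i-b_i)\,x_i^{b_i-1}=x_i\pa_{x_i}^2+b_i\pa_{x_i}.
\]
A derivative $\pa_{y_l}$ that falls on the weight produces $\sum_i(\pa_{y_l}b_i)\log x_i$. Among the terms that do not tend to $0$ with $\lambda$, the weight contributes a product of two logarithms only through $\sum d_{lk}\pa_{y_l}\pa_{y_k}$. Letting $\lambda\to0$, we obtain the following identity between polynomials in the $\log x_i$:
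\begin{equation}\label{eq:first}
\sum_i\big(b_iP_i+(1+b_i)P_i'+P_i''\big)(\log x_i)+F_0\sum_{i,j}\langle db_i,db_j\rangle\log x_i\log x_j+\Lambda=0.
\end{equation}
The coefficients are evaluated at $x=0$, and $\Lambda$ is affine in the $\log x_i$. By (i) and Theorem \ref{thm:main}(iii), $F_0>0$ on a dense subset of the set where all the $b_i$ are positive. Where $b_i=0$, its differential along $\Sigma$ vanishes, because $b_i\geq0$.

\step{3}{Proof of (ii) and (iii)}
Let $n=1$. Where $b_1>0$, identity \eqref{eq:first} gives
\[
F=F_0-F_0\,b_1^{-1}\langle db_1,db_1\rangle\,x_1(\log x_1)^2+O(x_1|\log x_1|).
\]
The factor $\Theta$ differs from its boundary value by $O(x_1|\log x_1|)$. So if $k_P$ is Lipschitz, then $F_0\langle db_1,db_1\rangle=0$ where $b_1>0$. Hence $db_1=0$ along the hypersurface, which proves (ii).

Let $n=2$. The coefficient of $\log x_1\log x_2$ in \eqref{eq:first} is $2F_0\langle db_1,db_2\rangle$, and it must vanish. So $\langle db_1,db_2\rangle=0$ on a dense subset of $\Sigma$, and hence on all of $\Sigma$. This proves (iii).
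\end{proof}

\appendix
\section{Log-smooth functions}\label{sec:app}

We prove the lemma used in \S\ref{sec:structure} to pass from expansions at each hypersurface to a joint expansion. Part (ii) is a version of the usual characterization of polyhomogeneity; compare \cite{Ma, Me}.

We consider smooth functions of $r\in\prod_{l=1}^d(0,c_l]$ and of parameters in a compact set, and we put $\mathbf r:=r_1\cdots r_d$. We write $F=\cO(g)$ if $|VF|\leq C_Vg$ for every product $V$ of the $r_l\pa_{r_l}$ and of derivatives in the parameters. We say that $F$ \emph{expands at $r_l=0$} if there is an $A$ such that $F=\cO(\mathbf r^{-A})$ and, for every $M$, some admissible polynomial $\fp$ satisfies
\[
\fp(r_l\pa_{r_l})F=\cO(r_l^M\mathbf r^{-A}).
\]
The exponent $A$ is not allowed to depend on $M$.

\begin{lem}\label{lem:glue}
\begin{enumerate}
\item[(i)] Let $g_1,\dots,g_d$ be smooth up to the boundary, with $g_l=0$ on $\{r_l=0\}$ for a given $l$. If $F$ expands at $r_l=0$, then so does $F\prod_jr_j^{g_j}$.
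\item[(ii)] If $F$ expands at $r_l=0$ for every $l$, then $F$ is log-smooth.
\item[(iii)] Let $F$ be log-smooth, and suppose that it has a finite limit $F^l$ as $r_l\to0$ with the other variables fixed and positive. Then $F^l$ and $(F-F^l)/r_l$ are log-smooth. If this limit exists for every $l$, then $F$ extends continuously to $\prod_l[0,c_l]$, jointly with the parameters.
\end{enumerate}
\end{lem}

\begin{proof}
\step{1}{Proof of (i)}
We apply Taylor's formula in $r_l$, and expand the exponential in $r_l^{g_l}=\exp(g_l\log r_l)$. This gives
\[
\prod_jr_j^{g_j}=\sum_{e\leq i<M}r_l^i(\log r_l)^e\,\Theta_{ie}+\cO(r_l^M\mathbf r^{-A'}),
\]
where $\Theta_{ie}=\cO(\mathbf r^{-A'})$ does not depend on $r_l$. Differentiation produces only logarithms, so $A'$ can be chosen independently of $M$. Writing $r=r_l$, we have
\[
\fp^{e+1}(r\pa_r-i)\big(r^i(\log r)^eF\big)=r^i\sum_{j\leq e}\binom ej(\log r)^{e-j}\,(\fp^{e+1})^{(j)}(r\pa_r)F.
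\]
Each polynomial $(\fp^{e+1})^{(j)}$ is divisible by $\fp$. So the product of the polynomials $\fp^{e+1}(z-i)$, over $e\leq i<M$, has the required property, with exponent $A+A'+1$.

\step{2}{Proof of (ii)}
Fix $M$. Choose one admissible $\fp$ that gives decay of order $d(M+A+1)$ for every $l$. For $K\subseteq\{1,\dots,d\}$, write $\fp_K:=\prod_{l\in K}\fp(r_l\pa_{r_l})$. Taking the geometric mean of the estimates for $l\in K$, we obtain
\begin{equation}\label{eq:joint}
\fp_KF=\cO\Big(\prod_{l\in K}r_l^{M+1/2}\prod_{l\notin K}r_l^{-A}\Big),\qquad\forall\,K.
\end{equation}
In the variable $r_1$, the operator $r_1\pa_{r_1}-j$ has the right inverse
\[
f\mapsto r_1^j\int_{a}^{r_1}r^{-j-1}f\,dr,
\]
where we take $a=0$ if $j\leq M$ and $a=c_1$ if $j>M$. This inverse preserves $\cO(r_1^{M+1/2})$. Composing such inverses gives a right inverse $T$ of $\fp_{\{1\}}$, which commutes with all operations in the other variables.

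The function $F-T\fp_{\{1\}}F$ is annihilated by $\fp_{\{1\}}$. So it is a polynomial in $r_1$ and $\log r_1$, and its coefficients are determined by its $r_1$-derivatives at $r_1=c_1$. Using \eqref{eq:joint} for $K$ and for $K\cup\{1\}$, we see that these coefficients satisfy \eqref{eq:joint} in the variables $r_2,\dots,r_d$. So does $T\fp_{\{1\}}F$, with the additional factor $r_1^{M+1/2}$.

We repeat this in each variable. It expresses $F$ as a sum over $K$ of polynomials in $r_l$ and $\log r_l$, $l\notin K$. Their coefficients depend only on $(r_l)_{l\in K}$ and the parameters, and are $\cO(\prod_{l\in K}r_l^{M+1/2})$. Such coefficients are $C^M$ up to the boundary.

\step{3}{Proof of (iii)}
Write $F$ as a polynomial in the logarithms with $C^M$ coefficients. Split each coefficient into its value at $r_l=0$ and $r_l$ times a $C^{M-1}$ function. Since the limit $F^l$ is finite, the total coefficient of each positive power of $\log r_l$ vanishes at $r_l=0$. This proves the first assertion.

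It follows that $r_l\pa_{r_l}F=\cO(r_l\mathbf r^{-\eps})$ for all $\eps>0$. If this holds for every $l$, then by taking geometric means,
\[
\Big(\prod_{l\in K}r_l\pa_{r_l}\Big)F=\cO\Big(\mathbf r^{-\eps}\prod_{l\in K}r_l^{1/d}\Big),\qquad\forall\,K.
\]
The fundamental theorem of calculus gives
\[
F(r)=\sum_K(-1)^{|K|}\int_{\prod_{l\in K}[r_l,c_l]}\Big(\prod_{l\in K}\pa_{r_l}F\Big)(r'_K,c_{K^c})\,dr_K'.
\]
Each integrand is dominated by an integrable function, uniformly in the parameters. Hence $F$ extends continuously.
\end{proof}

\end{document}
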